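\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}

\title{A lower bound for the variance of gaps between primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squares of the gaps between consecutive primes up to $x$ are conjectured to have sum asymptotic to $2x\log x$. The prime number theorem gives a lower bound with constant $1$, which Cheer and Goldston raised to $193/192$. We raise it to $12/11$. More generally, we prove that the variance of $(p_{n+r}-p_n)/\log p_n$ exceeds $r/11$ for every fixed $r$. The conjectured value is $r$.
\end{abstract}

\section{Introduction}

Let $p_n$ be the $n$-th prime. By the prime number theorem, the gap $p_{n+1}-p_n$ is $\log p_n$ on average. Gallagher \cite{G2} deduced from a uniform version of the Hardy--Littlewood conjectures that the primes follow a Poisson law on this scale. Accordingly, one expects
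\begin{equation}
\label{conj1}
\sum_{p_{n+1}\le x}(p_{n+1}-p_n)^2\sim 2x\log x,
\end{equation}
as conjectured by Heath-Brown \cite{HB}. For each fixed $r\ge1$, the same model predicts
\begin{equation}
\label{conj2}
S_r(x):=\sum_{p_{n+r}\le x}(p_{n+r}-p_n-r\log p_n)^2\sim r\,x\log x .
\end{equation}
Upper bounds for the sum in (\ref{conj1}) have been much studied. Selberg \cite{Se} obtained $O(x(\log x)^3)$ from the Riemann Hypothesis, and Stadlmann \cite{St} obtained $O(x^{1.23+\epsilon})$ without it.

Lower bounds have stayed very close to the trivial one, $(1+o(1))x\log x$, which is what equally spaced primes would give. Developing an argument of Erd\H{o}s \cite{Er}, Cheer and Goldston \cite{CG} reached the constant $193/192$ in 1987. The argument starts from a sieve upper bound for prime pairs. If that bound is $\mathcal{B}$ times the expected count, then the normalized gaps have density at most $\mathcal{B}$, and so variance at least $1/(12\mathcal{B}^2)$. The constant $193/192$ corresponds to $\mathcal{B}=4$. Even the value $\mathcal{B}=2$, which the Elliott--Halberstam Conjecture provides, would give only $49/48$. We know of no published improvement beyond what comes from lowering $\mathcal{B}$.

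Goldston and Y\i ld\i r\i m \cite{GY} used correlations of the primes with a short divisor sum to show that $(p_{n+r}-p_n)/\log p_n$ deviates from $r$ by at least $\frac12\sqrt r-\epsilon$ infinitely often, in both directions. A recent preprint \cite{OA} shows that a positive proportion of the gaps exceed any fixed multiple of the average. In this paper we estimate the mean square itself. Our results are the following, for all sufficiently large $x$.

(a) Unconditionally,
$$\sum_{p_{n+1}\le x}(p_{n+1}-p_n)^2>\frac{12}{11}\,x\log x .$$

(b) Unconditionally, for every fixed $r\ge1$,
$$S_r(x)>\frac{r}{11}\,x\log x .$$

(c) On the Elliott--Halberstam Conjecture, the constants $12/11$ and $r/11$ may be replaced by $7/6$ and $r/6$.

Thus the excess over the trivial bound is more than seventeen times that in \cite{CG}, and (\ref{conj2}) holds as a lower bound up to a factor independent of $r$. We do not reach the conjectured constants.

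Bombieri and Davenport \cite{BD} proved a lower bound for the variance of the number of primes in an interval of length $\lambda\log x$. By itself, such a bound says little about the gaps, since a few dense clusters could supply the whole variance. We measure the primes against a smoothed divisor sum $U$ whose mean square is known both at a typical point and near a typical prime. The first of these limits the effect of long gaps, and the second limits the effect of clusters. Center a window of length $r\log x$ at each prime. The function $U$ has mean zero on the line, but positive mean on these windows. The difference must come from the overlaps and the spaces between the windows at $p_n$ and $p_{n+r}$, and their lengths are $|p_{n+r}-p_n-r\log x|$.

The arithmetic input, and the idea of squaring the divisor sum near primes, come from \cite{GY}. We say that the primes have level $\vartheta\in(0,1]$ if
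$$\sum_{q\le x^{\vartheta-\epsilon}}\max_{(a,q)=1}\Bigl|\psi(x;q,a)-\frac{x}{\phi(q)}\Bigr|\ll_{A,\epsilon}\frac{x}{(\log x)^A}$$
for all $A,\epsilon>0$. The Bombieri--Vinogradov theorem gives $\vartheta=1/2$, and the Elliott--Halberstam Conjecture is the case $\vartheta=1$. Put
$$\Lambda_R(m)=\sum_{\substack{d\mid m\\ d\le R}}\mu(d)\log\frac Rd,\qquad
\Sing(j_1,\dots,j_t)=\prod_p\Bigl(1-\frac{\nu_p}{p}\Bigr)\Bigl(1-\frac1p\Bigr)^{-t},$$
where $\nu_p$ is the number of residue classes modulo $p$ occupied by $j_1,\dots,j_t$.

Suppose that the primes have level $\vartheta$, and let $R=N^{1/C}$ with $C>2/\vartheta$ fixed. In the sums below, $m$ runs over $N<m\le2N$. By Theorem 1.1 of \cite{GY}, uniformly for distinct integers $j,l\ll\log N$,
\begin{equation}
\label{pure}
\begin{split}
\sum_m\Lambda_R(m+j)&=(1+o(1))N,\\
\sum_m\Lambda_R(m+j)\Lambda_R(m+l)&=(\Sing(j,l)+o(1))N,\\
\sum_m\Lambda_R(m+j)^2&=(1+o(1))N\log R .
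\end{split}
\end{equation}
If also $j,l\ne0$, then Theorem 1.4 of \cite{GY} gives
\begin{equation}
\label{mixed}
\begin{split}
\sum_m\Lambda(m)\Lambda_R(m+j)&=(\Sing(0,j)+o(1))N,\\
\sum_m\Lambda(m)\Lambda_R(m+j)\Lambda_R(m+l)&=(\Sing(0,j,l)+o(1))N,\\
\sum_m\Lambda(m)\Lambda_R(m+j)^2&=(\Sing(0,j)+o(1))N\log R .
\end{split}
\end{equation}

\section{Preparation for (a), (b) and (c)}

Throughout, $r$ and $C>2/\vartheta$ are fixed, $N$ is an integer tending to infinity, and
$$L=\log N,\qquad h=rL,\qquad R=N^{1/C}.$$
Note that $h/\log R=Cr$. For fixed $A$, let $\mathcal{F}_A$ be the class of real functions that vanish outside $[-A,A]$ and have Lipschitz constant at most $A$. We write $\|f\|$ for the norm in $L^2(\mathbb{R})$.

The first lemma is a weighted form of Gallagher's average of the singular series \cite{G2}. We include a proof because one entry of the tuple may be fixed.

\begin{lemma}
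\label{lem1}
Uniformly for $f\in\mathcal{F}_A$,
\begin{align*}
\sum_{j\ne0}f(j/h)\bigl(\Sing(0,j)-1\bigr)&=o(h),\\
\sum_{j\ne l}f(j/h)f(l/h)\bigl(\Sing(j,l)-1\bigr)&=o(h^2),\\
\sum_{\substack{j\ne l\\ j,l\ne0}}f(j/h)f(l/h)\bigl(\Sing(0,j,l)-1\bigr)&=o(h^2).
\end{align*}
\end{lemma}

Proof: We treat the three sums together. Let $t\le3$ be the length of the tuple, and let $D\ne0$ be the product of the differences of its entries. Fix $z\ge3$, and let $\Sing_z$ be the part of the product $\Sing$ with $p\le z$. Then $0\le\Sing_z\ll(\log z)^3$. For $p>z$, the factor at $p$ is $1+O(p^{-2})$ if $p\nmid D$, and $1+O(p^{-1})$ if $p\mid D$. Hence, for an absolute constant $B$,
$$|\Sing-\Sing_z|\ll(\log z)^3\Bigl(\frac1z+\sum_{\substack{q\mid D\\ q>z}}\frac{\mu^2(q)B^{\omega(q)}}{q}\Bigr).$$

If a squarefree $q$ divides $D$, then some divisor $q'\ge q^{1/3}$ of $q$ divides one of the differences. The differences are non-zero, so for a given $q'$ this happens for a proportion $O(1/q')$ of the tuples with entries in $[-Ah,Ah]$. The mean of $|\Sing-\Sing_z|$ over these tuples is therefore
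$$\ll(\log z)^3\Bigl(\frac1z+\sum_{q>z}\frac{(2B)^{\omega(q)}}{q^{4/3}}\Bigr)\ll z^{-1/5}.$$

The function $\Sing_z$ also makes sense on tuples with repeated entries, which form a proportion $O(1/h)$ of all tuples. It is periodic in each entry, with period $\prod_{p\le z}p$. The mean of $1-\nu_p/p$ over all $t$-tuples modulo $p$ is $(1-1/p)^t$. Since $\nu_p$ is invariant under translation, this remains true when the first entry is fixed at $0$. By the Chinese remainder theorem, $\Sing_z$ has mean $1$ over a period.

Splitting into residue classes and using the Lipschitz condition, we obtain the three estimates with $\Sing_z$ in place of $\Sing$. Letting $z\to\infty$ after $N\to\infty$ proves the lemma.

\bigskip

For real $y$, define
$$W_f(y)=\frac1{\log R}\sum_m\bigl(\Lambda_R(m)-1\bigr)f\Bigl(\frac{m-y}{h}\Bigr).$$
For $f\in\mathcal{F}_A$ and $y\asymp N$, the divisor bound gives $W_f(y)\ll N^\epsilon$. We write $\E_p$ for the average over the primes $N<p\le2N$.

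\begin{lemma}
\label{lem2}
Uniformly for $f\in\mathcal{F}_A$,
\begin{equation}
\label{line}
\frac1N\int_N^{2N}W_f(y)\,dy=o(1),\qquad
\frac1N\int_N^{2N}W_f(y)^2\,dy=Cr\|f\|^2+o(1),
\end{equation}
and
\begin{equation}
\label{prime}
\E_p\,W_f(p)=f(0)+o(1),\qquad
\E_p\bigl(W_f(p)-f(0)\bigr)^2=Cr\|f\|^2+o(1).
\end{equation}
\end{lemma}

Proof: First let $y=m$ run over the integers in $(N,2N]$. The sum defining $W_f(m)$ has $O(h)=O(\log R)$ terms, so the first line of (\ref{pure}) shows that its mean is $o(1)$. Expanding the square and using (\ref{pure}),
\begin{align*}
\frac1N\sum_mW_f(m)^2={}&\frac1{\log R}\sum_jf(j/h)^2\\
&+\frac1{(\log R)^2}\sum_{j\ne l}f(j/h)f(l/h)\bigl(\Sing(j,l)-1\bigr)+o(1).
\end{align*}
By Lemma \ref{lem1}, this is $Cr\|f\|^2+o(1)$. For $0\le\tau\le1$ we have $W_f(m-\tau)=W_{f(\cdot+\tau/h)}(m)$, and $f(\cdot+\tau/h)\in\mathcal{F}_{A+1}$. Integrating over $\tau$ gives (\ref{line}).

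Next put
$$W^*(m)=\frac1{\log R}\sum_{j\ne0}\bigl(\Lambda_R(m+j)-1\bigr)f(j/h).$$
A prime $p>R$ has $\Lambda_R(p)=\log R$, so $W_f(p)=f(0)+W^*(p)+O(1/L)$. By (\ref{mixed}), the prime number theorem and Lemma \ref{lem1},
$$\frac1N\sum_m\Lambda(m)W^*(m)=\frac1{\log R}\sum_{j\ne0}f(j/h)\bigl(\Sing(0,j)-1\bigr)+o(1)=o(1).$$

Lemma \ref{lem1} also implies $\sum_{0<|j|\le Ah}\Sing(0,j)\ll h$. Using this and (\ref{mixed}), we find that $N^{-1}\sum_m\Lambda(m)W^*(m)^2$ equals
\begin{align*}
&\frac1{\log R}\sum_{j\ne0}f(j/h)^2\,\Sing(0,j)+o(1)\\
&\quad+\frac1{(\log R)^2}\sum_{\substack{j\ne l\\ j,l\ne0}}f(j/h)f(l/h)\bigl(\Sing(0,j,l)-\Sing(0,j)-\Sing(0,l)+1\bigr).
\end{align*}
The second line is $o(1)$ by Lemma \ref{lem1}. The first is $Cr\|f\|^2+o(1)$, by the same lemma applied to $f^2$.

The higher prime powers contribute $O(N^{-1/2+\epsilon})$ to these two means. For primes, $\Lambda(p)=L+O(1)$. This weight may be replaced by $L$ in the second moment by positivity, and then in the first moment by Cauchy's inequality. This proves (\ref{prime}).

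\bigskip

We now fix the kernel
$$K(s)=\begin{cases}(1-s^2)^2,&|s|\le1,\\ 0,&|s|>1.\end{cases}$$
It is even, and both $K$ and $K'$ are Lipschitz. Direct calculation gives
\begin{equation}
\label{kernel}
\|K\|^2=\frac{256}{315},\quad \|K'\|^2=3\|K\|^2,\quad \int_{\mathbb{R}} KK'=0,\quad \max|K'|=\frac8{3\sqrt3},
\end{equation}
and
\begin{equation}
\label{mass}
\int_{-1/2}^{1/2}K(s)\,ds=\frac{203}{240},\qquad K\Bigl(\frac12\Bigr)=\frac9{16}.
\end{equation}
Set
$$U=W_K,\qquad v=Cr\|K\|^2 .$$

For $t\ge-1$, define
$$g_t(s)=\int_0^1K\Bigl(s-\frac{1+tu}{2}\Bigr)du,\qquad
M_p^{\pm}(t)=\int_0^1U\Bigl(p\pm\frac{h(1+tu)}{2}\Bigr)du-g_t(0).$$
Then $M_p^+(t)=W_{g_t}(p)-g_t(0)$. The same formula holds for $M_p^-(t)$ with $g_t(-s)$ in place of $g_t(s)$.

In the application, $t$ will be determined by the gap at $p$, so we need a bound for the maximum over $t$. Put
$$\alpha=\frac{\sqrt3}{4},\qquad
w(t)=\begin{cases}1,&-1\le t\le0,\\ 1-\alpha t,&0\le t\le1/\alpha,\\ 0,&t\ge1/\alpha.\end{cases}$$

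\begin{lemma}
\label{lem3}
For either choice of sign,
$$\E_p\max_{t\ge-1}\,w(t)M_p^\pm(t)^2\le\Bigl(\frac{13}{10}+\frac{\sqrt3}{4}\Bigr)v+o(1).$$
\end{lemma}

Proof: We bound a maximum by the integral of a derivative, as Gallagher \cite{G1} did for the large sieve. The two signs are treated alike, so write $M_p=M_p^+$.

The function $\Phi=wM_p^2$ is continuous and piecewise $C^1$, and it vanishes for $t\ge1/\alpha$. Integrating $\Phi'$ from each end of $[-1,1/\alpha]$ to a point where $\Phi$ is largest, we get
\begin{equation}
\label{sob}
2\max\Phi\le M_p(-1)^2+\int_{-1}^{1/\alpha}|\Phi'(t)|\,dt .
\end{equation}
For $-1<t<1/\alpha$ with $t\ne0$, we have $\Phi'(t)=M_p(t)\bigl(W_{e_t}(p)-e_t(0)\bigr)$, where
\begin{align*}
e_t(s)&=w'(t)g_t(s)+2w(t)\frac{\partial g_t(s)}{\partial t}\\
&=\int_0^1\bigl(w'(t)K-w(t)uK'\bigr)\Bigl(s-\frac{1+tu}{2}\Bigr)du .
\end{align*}
All these functions $g_t$ and $e_t$ lie in a single class $\mathcal{F}_A$. By Minkowski's inequality and (\ref{kernel}),
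$$\|g_t\|\le\|K\|,\qquad \|e_t\|\le\|K\|\int_0^1\bigl(w'(t)^2+3w(t)^2u^2\bigr)^{1/2}du .$$
Averaging (\ref{sob}) over $p$, and using Cauchy's inequality and (\ref{prime}), we obtain
$$2\,\E_p\max\Phi\le v+v\int_{-1}^{1/\alpha}\int_0^1\bigl(w'(t)^2+3w(t)^2u^2\bigr)^{1/2}du\,dt+o(1).$$

The range $-1\le t\le0$ contributes $\sqrt3/2$ to the double integral. After the substitution $z=1-\alpha t$, the rest contributes
$$\int_0^1\int_0^1(1+16z^2u^2)^{1/2}du\,dz .$$
For $y\ge0$,
$$\Bigl(1+\frac y5+\frac{9y^2}{40}\Bigr)^2-(1+y^2)=\frac{y(3y-4)^2(9y+40)}{1600}\ge0 .$$
Taking $y=4zu$, we see that the last integral is at most $1+\frac15+\frac25=\frac85$. Therefore
$$2\,\E_p\max\Phi\le\Bigl(\frac{13}{5}+\frac{\sqrt3}{2}\Bigr)v+o(1),$$
as required.

\section{Proof of (a), (b) and (c)}

Let $\mathcal{N}$ be the set of $n$ with $N<p_n<p_{n+r}\le2N$, so that $|\mathcal{N}|\sim N/L$. Write $\E_n$ for the average over $\mathcal{N}$, and put
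$$\delta_n=\frac{p_{n+r}-p_n}{h}-1,\qquad V(N)=\E_n\,\delta_n^2 .$$
Note that $\delta_n>-1$.

\begin{thm}
\label{thm1}
Suppose that the primes have level $\vartheta$, and fix $r\ge1$. If $V=\liminf_{N\to\infty}V(N)$ is finite, then
\begin{equation}
\label{main}
\frac{203}{240}\le0.385\,V+\Bigl(\frac{3.521\,r}{\vartheta}+0.138\Bigr)^{1/2}V^{1/2}.
\end{equation}
\end{thm}

Proof: Let $a_1,\dots,a_r$ be the first $r$ primes in $(N,2N]$, and let $b_1,\dots,b_r$ be the last $r$. By the prime number theorem, $a_i=N+o(N)$ and $b_i=2N+o(N)$. For any continuous $H$, telescoping gives
\begin{equation}
\label{tele}
\sum_{n\in\mathcal{N}}\int_{p_n}^{p_{n+r}}H(y)\,dy=\sum_{i=1}^r\int_{a_i}^{b_i}H(y)\,dy .
\end{equation}
We use this three times, dividing each time by $h|\mathcal{N}|\sim rN$. With $H=1$, it gives
\begin{equation}
\label{t1}
\E_n\,\delta_n=o(1).
\end{equation}
With $H=U$, Cauchy's inequality and (\ref{line}) allow us to extend each integral on the right to $[N,2N]$, with error $o(N)$. So, by (\ref{line}) again,
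\begin{equation}
\label{t2}
\E_n\,\frac1h\int_{p_n}^{p_{n+r}}U(y)\,dy=o(1).
\end{equation}
Finally, put $c=9/16$ and
$$I_n=\frac1h\int_{p_n}^{p_{n+r}}(U(y)-c)^2\,dy .$$
Then (\ref{tele}), positivity and (\ref{line}) give
\begin{equation}
\label{t3}
\E_n\,I_n\le v+c^2+o(1).
\end{equation}

Since $U(p+ha)=W_{K(\cdot-a)}(p)$, we know from (\ref{prime}) that $\E_p\,U(p+ha)=K(a)+o(1)$, uniformly for $|a|\le1/2$. As $n$ runs over $\mathcal{N}$, each of $p_n$ and $p_{n+r}$ runs over all but $r$ of the primes in $(N,2N]$. The omitted primes are negligible because $U\ll N^\epsilon$. Hence, by (\ref{mass}),
\begin{equation}
\label{windows}
\E_n\,\frac1h\Bigl(\int_{p_n}^{p_n+h/2}U(y)\,dy+\int_{p_{n+r}-h/2}^{p_{n+r}}U(y)\,dy\Bigr)=\frac{203}{240}+o(1).
\end{equation}
Define
$$G_n=\frac1h\int_{p_n+h/2}^{p_{n+r}-h/2}(U(y)-c)\,dy .$$
The range of integration has signed length $h\delta_n$, and it is reversed when $\delta_n<0$. Subtracting (\ref{windows}) from (\ref{t2}), and using (\ref{t1}), we get
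\begin{equation}
\label{bias}
\E_n\,G_n=-\frac{203}{240}+o(1).
\end{equation}

It remains to bound $\E_n|G_n|$ in terms of $V(N)$. Write $w_n=w(\delta_n)$ and
$$V_1=\E_n\,w_n\delta_n^2,\qquad V_2=\E_n(1-w_n)\delta_n^2,$$
so that $V_1+V_2=V(N)$.

We first estimate $w_n|G_n|$. Split the integral defining $G_n$ at the midpoint of $p_n$ and $p_{n+r}$, which is
$$p_n+\frac{h(1+\delta_n)}2=p_{n+r}-\frac{h(1+\delta_n)}2 .$$
For either sign of $\delta_n$, this yields
$$G_n=\frac{\delta_n}{2}\bigl(M_{p_n}^+(\delta_n)+M_{p_{n+r}}^-(\delta_n)\bigr)+\delta_n\bigl(g_{\delta_n}(0)-c\bigr).$$
Since $c=K(1/2)$ and $K$ is even, (\ref{kernel}) gives
$$|g_t(0)-c|\le\max|K'|\int_0^1\frac{|t|u}{2}\,du=\frac{2|t|}{3\sqrt3}.$$
By Cauchy's inequality and Lemma \ref{lem3}, it follows that
\begin{equation}
\label{part1}
\E_n\,w_n|G_n|\le V_1^{1/2}\Bigl(\Bigl(\frac{13}{10}+\frac{\sqrt3}{4}\Bigr)v+o(1)\Bigr)^{1/2}+\frac{2V(N)}{3\sqrt3}.
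\end{equation}

Next, $1-w_n$ vanishes unless $\delta_n>0$. In that case, the range of integration in $G_n$ lies inside $[p_n,p_{n+r}]$, so $G_n^2\le\delta_nI_n$. Also $1-w_n\le\alpha\delta_n$, whence
$$(1-w_n)^2\delta_n\le\alpha(1-w_n)\delta_n^2 .$$
By Cauchy's inequality and (\ref{t3}),
\begin{equation}
\label{part2}
\E_n(1-w_n)|G_n|\le V_2^{1/2}\bigl(\alpha(v+c^2)+o(1)\bigr)^{1/2}.
\end{equation}

We add (\ref{part1}) and (\ref{part2}), apply Cauchy's inequality to the two products, and compare with (\ref{bias}). The result is
$$\frac{203}{240}+o(1)\le\frac{2V(N)}{3\sqrt3}+V(N)^{1/2}\Bigl(\Bigl(\frac{13}{10}+\frac{\sqrt3}{2}\Bigr)v+\alpha c^2+o(1)\Bigr)^{1/2}.$$
Here $v=\frac{256}{315}Cr$, and
$$\frac2{3\sqrt3}<0.385,\qquad
\Bigl(\frac{13}{10}+\frac{\sqrt3}{2}\Bigr)\frac{256}{315}<1.7605,\qquad
\alpha c^2=\frac{81\sqrt3}{1024}<0.138 .$$
Let $N\to\infty$ along a sequence on which $V(N)\to V$. Since $V$ does not depend on $C$, we may then let $C$ decrease to $2/\vartheta$. This proves (\ref{main}).

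\bigskip

Statements (a), (b) and (c) are contained in the next theorem.

\begin{thm}
\label{thm2}
For every fixed $r\ge1$,
\begin{equation}
\label{final}
\liminf_{x\to\infty}\frac{S_r(x)}{x\log x}>\frac r{11},\qquad
\liminf_{x\to\infty}\frac1{x\log x}\sum_{p_{n+r}\le x}(p_{n+r}-p_n)^2>r^2+\frac r{11}.
\end{equation}
On the Elliott--Halberstam Conjecture, both inequalities hold with $6$ in place of $11$.
\end{thm}

Proof: The right side of (\ref{main}) increases with $V$. If $\vartheta=1/2$ and $V\le1/(11r)$, it is at most
$$\frac{0.385}{11}+\Bigl(\frac{7.18}{11}\Bigr)^{1/2}<0.8430 .$$
If $\vartheta=1$ and $V\le1/(6r)$, it is at most
$$\frac{0.385}{6}+\Bigl(\frac{3.659}{6}\Bigr)^{1/2}<0.8452 .$$
Both numbers are less than $203/240=0.84583\ldots$. So there is a constant $\kappa>1/11$ such that $V(N)\ge\kappa/r$ for all large $N$. On the Elliott--Halberstam Conjecture, we may take $\kappa>1/6$.

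Since $h^2|\mathcal{N}|\sim r^2NL$, we deduce, using (\ref{t1}) for the second line, that
\begin{align*}
\sum_{n\in\mathcal{N}}(p_{n+r}-p_n-h)^2&\ge(\kappa r+o(1))NL,\\
\sum_{n\in\mathcal{N}}(p_{n+r}-p_n)^2&\ge(r^2+\kappa r+o(1))NL .
\end{align*}
For $n\in\mathcal{N}$ we have $r\log p_n=h+O_r(1)$. By Minkowski's inequality, the first line therefore remains true with $r\log p_n$ in place of $h$.

Now fix $J$, and take $N=\lfloor x/2^j\rfloor$ for $1\le j\le J$. The intervals $(N,2N]$ are disjoint and lie in $[1,x]$, and $\log N\sim\log x$ for each of them. Summing over $j$ shows that the two lower limits in (\ref{final}) are at least $(1-2^{-J})\kappa r$ and $(1-2^{-J})(r^2+\kappa r)$, respectively. Letting $J\to\infty$ completes the proof.

\end{document}
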